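# Nilpotent representation zeta functions as denominator sums: short proofs of the theorems of Stasinski and Voll

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stasinski and Voll proved uniform rationality and functional equations for the local representation zeta functions of unipotent group schemes. They also computed these zeta functions for three infinite families. We give shorter proofs of all three of their main theorems, at full strength. We write the local zeta function as the integral of a height over the whole of affine space. The functional equation then needs no polyhedral cones or reciprocity theorem. The product formulae follow by adding one row and one column to a matrix, with no $q$-series identities and no special treatment of the prime $2$.

## 1. Introduction

### 1.1 The theorems

Representations are complex and finite-dimensional, and are continuous if the group is profinite. Two irreducible representations are *twist-equivalent* if they differ by tensoring with a one-dimensional one. Put
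$$\zeta_G(s)=\sum_\rho(\dim\rho)^{-s},$$
where $\rho$ runs over the twist classes of $G$.

Let $K$ be a number field with ring of integers $\mathcal O$. Let $\Lambda$ be a nilpotent $\mathcal O$-Lie algebra of class $c$, free of finite rank. Write $\Lambda'=[\Lambda,\Lambda]$ and $d=\dim_K(\Lambda'\otimes K)$.

If $\Lambda'\subseteq c!\Lambda$, the Hausdorff series makes $\Lambda\otimes R$ a group $\mathbf G_\Lambda(R)$ for every $\mathcal O$-algebra $R$. If $c=2$, no divisibility condition is needed. In that case $\mathbf G_\Lambda(R)$ is defined by a group law on $\Lambda\otimes R$ without denominators, whose commutator is the Lie bracket. It is isomorphic to the Hausdorff group when $2\in R^\times$.

The following are Theorems A, B and C of [SV].

**Theorem A.** *There are a finite set $S$ of primes of $\mathcal O$, an integer $t$ and a function $\mathcal R\in\mathbb Q(Z_1,\dots,Z_t,Y)$ with the following property. For each prime $\mathfrak p\notin S$, of norm $q$, there are nonzero algebraic integers $\lambda_1=q,\lambda_2,\dots,\lambda_t$ such that, for every finite extension $\mathfrak O$ of $\mathcal O_{\mathfrak p}$, of inertia degree $f$,*
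$$\zeta_{\mathbf G_\Lambda(\mathfrak O)}(s)=\mathcal R(\lambda_1^f,\dots,\lambda_t^f,q^{-fs})$$
*and*
$$\mathcal R(\lambda_1^{-f},\dots,\lambda_t^{-f},q^{fs})=q^{fd}\,\zeta_{\mathbf G_\Lambda(\mathfrak O)}(s).$$

For $n\ge1$ and $\delta\in\{0,1\}$, let $F_{n,\delta}$, $G_n$, $H_n$ be the group schemes of the following class-two Lie rings. In each case the $x_i$ and the distinct $z_{ij}$ form a $\mathbb Z$-basis, and unlisted brackets vanish.

- **Type $F$:** $[x_i,x_j]=z_{ij}$ for $1\le i<j\le 2n+\delta$.
- **Type $G$:** $[x_i,x_{n+j}]=z_{ij}$ for $1\le i,j\le n$.
- **Type $H$:** as type $G$, but with $z_{ij}=z_{ji}$.

**Theorem B.** *Write $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. For every number field $K$,*
$$\zeta_{F_{n,\delta}(\mathcal O)}(s)=\prod_{i=0}^{n-1}\frac{\zeta_K(s-2(n+i+\delta)+1)}{\zeta_K(s-2i)},\qquad
\zeta_{G_n(\mathcal O)}(s)=\prod_{i=0}^{n-1}\frac{\zeta_K(s-n-i)}{\zeta_K(s-i)},$$
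$$\zeta_{H_n(\mathcal O)}(s)=\frac{\zeta_K(s-n)}{\zeta_K(s)}\prod_{i=0}^{m-1}\frac{\zeta_K(2(s-m-i-\varepsilon)-1)}{\zeta_K(2(s-i-1))}.$$
*For every $\mathfrak p$, the Euler factor at $\mathfrak p$ is the zeta function of the group of $\mathcal O_{\mathfrak p}$-points.*

Write $(a;X)_k=\prod_{i=0}^{k-1}(1-aX^i)$. For $j\ge k\ge0$ define $d_k$ and $g_{j,k}\in\mathbb Z[X]$ as follows.

| Type | $d_k$ | $g_{j,k}(X)$ |
|---|---|---|
| $F$ | $\binom{2k+\delta}2$ | $\binom jk_{X^2}\,(X^{2(k+\delta)+1};X^2)_{j-k}$ |
| $G$ | $k^2$ | $\binom jk_X\,(X^{k+1};X)_{j-k}$ |
| $H$ | $\binom{k+1}2$ | $(X^{k+1};X)_{j-k}\,/\,(X^2;X^2)_{\lfloor (j-k)/2\rfloor}$ |

For $I=\{i_1<\dots<i_l\}\subseteq\{0,\dots,n-1\}$, put $i_{l+1}=n$ and $f_I=\prod_{r=1}^l g_{i_{r+1},i_r}$. These products telescope to the polynomials $f_{\mathbf G,I}$ of [SV].

**Theorem C.** *For $\mathbf G\in\{F_{n,\delta},G_n,H_n\}$ and every prime $\mathfrak p$, of norm $q$,*
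$$\zeta_{\mathbf G(\mathcal O_{\mathfrak p})}(s)=\sum_{I\subseteq\{0,\dots,n-1\}}f_I(q^{-1})\prod_{i\in I}\frac{t_i}{1-t_i},\qquad t_i=q^{d_n-d_i-(n-i)s}.$$

### 1.2 Previous proofs

**Theorem A.** The simplest proof I know is the original one. It passes from coadjoint orbits to a Poincaré series counting elementary divisors. That series is converted to an integral in $d+1$ variables involving quotients of norms of minors. The proof then invokes [AKOV, §4], which builds on Voll [V, §2]. There, resolution of singularities leads to generating functions of polyhedral cones, and the functional equation requires Stanley's reciprocity theorem as well as the Weil conjectures. The later work [DV] uses the same integral.

**Theorems B and C.** In [SV], Theorem C is proved by counting matrices of each elementary divisor type. Theorem B is deduced from it by a multinomial $q$-identity. Type $H$ needs a further double induction of several pages. The rectangular and traceless variants [Z, CSV] also count by elementary divisor type. The description of such zeta functions by image sizes of matrices appears in [CSV].

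The sums behind Theorem B also occur in other subjects.

- The symmetric sum is the Siegel series at zero [Ki, Sh].
- The sum over all square matrices is a $p$-adic Hua integral. Neretin [N] evaluated it using the beta function of the Bruhat–Tits building. He proved by an invariance argument that the associated measures are compatible with taking corners. He stated the symmetric and alternating analogues without the normalising constants.
- All three sums are integrals of Gindikin–Karpelevich type.

None of these theories is used below.

### 1.3 What is new

The contribution is the proofs, not the statements.

**For Theorem A**, we integrate over all of affine space and compactify it. The integrand is then a monomial on every residue class, so only geometric series occur. This replaces the machinery of [V, §2] and [AKOV, §4] by the calculation in §3.3. The residue-class computation is Denef's method [D], used for heights by Chambert-Loir and Tschinkel [CT, §9]. Passing to closed strata and applying duality is the idea of Denef and Meuser [DM]. Both steps are carried out in full here. We quote only the orbit method, resolution of singularities and the Weil conjectures, all of which the original proof also needs.

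**For Theorem B**, we prove an exact formula for the denominator of a bordered matrix (Lemma 4). Bordering is Hua's method for real matrix integrals [Hu]. Here it gives a one-term recursion for each family. The whole proof, including the Euler product, uses only Smith normal form and elementary character theory. It does not use Theorem C.

**For Theorem C**, a single recursion, coming from multiplication by a uniformiser, replaces the enumeration of elementary divisor types. Like [SV], we quote the classical counts of matrices of given rank over a finite field.

No result of [SV] is used.

## 2. Denominators

Let $F$ be a $p$-adic field with valuation ring $\mathfrak o$ and uniformiser $\pi$. Normalise the absolute value by $|\pi|^{-1}=|\mathfrak o/\pi\mathfrak o|$, and put $T=F/\mathfrak o$.

An $m\times n$ matrix $A$ over $F$ or $T$ defines a map $\mathfrak o^n\to T^m$. Kernels and images always refer to this map. The *denominator* of $A$ is
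$$\nu(A)=|\operatorname{im}A|=[\mathfrak o^n:\ker A].$$
The following facts are clear for diagonal matrices, and hence hold in general by Smith normal form.

- **(N1)** For $A$ over $F$, $\nu(A)$ is the largest absolute value of a minor of $A$. Minors of all sizes are allowed, including the empty minor $1$.
- **(N2)** $T^m/\operatorname{im}A\cong T^m$.
- **(N3)** A vector $v\in T^n$ satisfies $v^{\mathrm t}\ker A=0$ if and only if $v\in\operatorname{im}A^{\mathrm t}$.

Let $\mathfrak g$ be an $\mathfrak o$-Lie algebra with a basis $\xi_1,\dots,\xi_h$ such that $\xi_1,\dots,\xi_d$ is a basis of $\mathfrak g'$. Regard $y\in F^d$ as the linear form $\xi_i\mapsto y_i$ on $\mathfrak g'$. Put
$$B(y)=\big(y([\xi_i,\xi_j])\big)_{i,j\le h},\qquad C(y)=\text{the first $d$ rows of }B(y).$$

Fix a character $\theta$ of $F$ that is trivial on $\mathfrak o$ but not on $\pi^{-1}\mathfrak o$. Then $y\mapsto\psi_y=\theta\circ y$ identifies $T^d$ with the Pontryagin dual $\widehat{\mathfrak g'}$. Since $\theta$ is nontrivial on every nonzero submodule of $T$,
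$$\big[\mathfrak g:\{x:\psi_y([\mathfrak g,x])=1\}\big]=\nu(B(y)),\qquad
\big[\mathfrak g:\{x:\psi_y([\mathfrak g',x])=1\}\big]=\nu(C(y)).\tag{1}$$

We take $s$ real and large throughout. All infinite sums have positive terms, so they may be rearranged freely. The computations show that they converge.

## 3. Proof of Theorem A

We use three standard results.

**Orbit method** [BS, Theorem 2.6]. Let $p$ be odd, let $\mathfrak g$ be a Lie ring of $p$-power order and class less than $p$, and let $G$ be its Hausdorff group. The irreducible characters of $G$ correspond bijectively to the $G$-orbits $\Omega\subseteq\widehat{\mathfrak g}$, by $\chi_\Omega=|\Omega|^{-1/2}\sum_{\omega\in\Omega}\omega$.

**Resolution** [Hi]. Let $U$ be a smooth dense open subset of a projective variety $X_0$ in characteristic zero. There are a smooth projective variety $X$ and a morphism $X\to X_0$, an isomorphism over $U$, such that $X\setminus U$ is a strict normal crossings divisor.

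**Weil conjectures**, with smooth proper base change [De, Mi]. Let $V$ be smooth and projective of pure relative dimension $e$ over $\mathcal O[1/N]$, where $N>1$. For each $\mathfrak p\nmid N$, of norm $q$, there are nonzero algebraic integers $\lambda_{jk}$, for $0\le j\le2e$ and $1\le k\le n_j$, such that for all $f\ge1$
$$\sum_{j,k}(-1)^j\lambda_{jk}^f=|V(\mathbb F_{q^f})|,\qquad
\sum_{j,k}(-1)^j\lambda_{jk}^{-f}=q^{-fe}\,|V(\mathbb F_{q^f})|.\tag{2}$$
The Betti numbers $n_j$ do not depend on $\mathfrak p$. The second identity is Poincaré duality.

If $d=0$ the zeta function is $1$, so assume $d\ge1$. Choose a multiple $N$ of $c!$ such that, over $\mathcal O[1/N]$, the module $\Lambda'$ has a basis extending to a basis of $\Lambda$. Then $B$ and $C$ are fixed matrices of linear forms over $\mathcal O[1/N]$. We shall enlarge $N$ once, in §3.2, and $S$ will be the set of primes dividing it.

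Let $\mathfrak p\nmid N$. Let $\mathfrak O$ be a finite, possibly ramified, extension of $\mathcal O_{\mathfrak p}$, with fraction field $F$ and residue field of size $Q=q^f$. We apply §2 with $\mathfrak o=\mathfrak O$ and $\mathfrak g=\Lambda\otimes\mathfrak O$, and write $G=\mathbf G_\Lambda(\mathfrak O)$.

### 3.1 The zeta function is a height integral

**Lemma 1.** *If $\mathfrak O^d$ has measure $1$, then*
$$\zeta_G(s)=\int_{F^d}\nu(B(y))^{-s/2}\,\nu(C(y))^{-1}\,dy.$$

*Proof.* The orbit count is the one introduced in [V]. Apply the orbit method to the finite quotients $\mathfrak g/p^k\mathfrak g$, where $p>c$ is the residue characteristic.

Let $\mathfrak a$ be $\mathfrak g$ or $\mathfrak g'$. On $\mathfrak a$, the operator $e^{\operatorname{ad}x}-1$ is $\operatorname{ad}x$ times a unipotent automorphism. So the stabiliser of $\psi\in\widehat{\mathfrak a}$ in $G$ is $\{x:\psi([\mathfrak a,x])=1\}$. Counting in a finite quotient shows that it has the same index in $G$ as in $\mathfrak g$.

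In particular, the one-dimensional characters of $G$ are the characters of $\mathfrak g/\mathfrak g'$. By the character formula, twisting translates orbits by these characters. Twist classes therefore correspond to $G$-orbits in $\widehat{\mathfrak g'}=T^d$.

By (1), the orbit of $\psi_y$ has $\nu(C(y))$ elements, and the corresponding representations have dimension $\nu(B(y))^{1/2}$. Thus $\zeta_G(s)$ is the sum of the integrand over $F^d/\mathfrak O^d$. ∎

### 3.2 Compactification

Let $\beta:\mathbb A^d_K\to\mathbb P^u$ and $\gamma:\mathbb A^d_K\to\mathbb P^v$ have as homogeneous coordinates all the minors of $B$ and of $C$, respectively. The zeroth coordinate is the empty minor $1$. In either projective space, let $H$ be the hyperplane where that coordinate vanishes.

Apply resolution to the closure of the graph of $(\beta,\gamma)$ in $\mathbb P^d\times\mathbb P^u\times\mathbb P^v$. We obtain a smooth projective variety $X\supset\mathbb A^d$ to which $\beta$ and $\gamma$ extend. Its boundary $D_1\cup\dots\cup D_r$ has strict normal crossings. Write
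$$\beta^*H=\sum_i2a_iD_i,\qquad \gamma^*H=\sum_ib_iD_i,\qquad \operatorname{div}(dy_1\wedge\dots\wedge dy_d)=\sum_i(k_i-1)D_i.\tag{3}$$

Each $a_i$ is a positive integer. Indeed, $2a_i$ is the largest pole order along $D_i$ of a minor of $B$. It is even because the elementary divisors of an alternating matrix, taken with respect to the local ring of $D_i$, come in pairs. It is positive because some $y_l$ has a pole along $D_i$, and each $y_l$ is a linear combination of entries of $B$.

Enlarge $N$ so that all of this is defined over $\mathcal O[1/N]$, with $X$ smooth and projective, $\sum D_i$ a relative strict normal crossings divisor with complement $\mathbb A^d$, and (3) still valid. For $I\subseteq\{1,\dots,r\}$ put $D_I=\bigcap_{i\in I}D_i$, with $D_\varnothing=X$. Each $D_I$ is empty, or smooth and projective of pure relative dimension $d-|I|$.

### 3.3 Evaluation and functional equation

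We have $X(F)=X(\mathfrak O)$, and the boundary has measure zero in local coordinates. So we may split the integral according to the reduction $\bar x\in X(\mathbb F_Q)$.

Fix $\bar x$ and let $J=\{i:\bar x\in D_i\}$. Choose étale coordinates over $\mathfrak O$, vanishing at $\bar x$, that include a local equation $z_i$ of $D_i$ for each $i\in J$. By Hensel's lemma they identify the residue class of $\bar x$ with $(\pi\mathfrak O)^d$.

Near $\bar x$ write $\beta=[\phi_0:\dots:\phi_u]$, where the $\phi_j$ are regular and one of them is a unit. The minors of $B$ are the quotients $\phi_j/\phi_0$. So (N1) gives $\nu(B)=|\phi_0|^{-1}$ on the residue class. The same argument applies to $C$. By (3),
$$\nu(B)=\prod_{i\in J}|z_i|^{-2a_i},\qquad \nu(C)=\prod_{i\in J}|z_i|^{-b_i},\qquad dy=\prod_{i\in J}|z_i|^{k_i-1}\,dz.$$
Put $m_i=b_i+k_i$. The residue class contributes
$$\int_{(\pi\mathfrak O)^d}\prod_{i\in J}|z_i|^{a_is+m_i-1}\,dz
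=Q^{-d}\prod_{i\in J}\frac{Q-1}{Q^{a_is+m_i}-1}
=Q^{-d}\prod_{i\in J}\big(1+u_i(Q,Q^{-s})\big),$$
where
$$u_i(Z,Y)=\frac{ZY^{a_i}-Z^{m_i}}{Z^{m_i}-Y^{a_i}}.$$
Expanding the product and summing over $\bar x$ gives
$$\zeta_G(s)=Q^{-d}\sum_{I\subseteq\{1,\dots,r\}}|D_I(\mathbb F_Q)|\prod_{i\in I}u_i(Q,Q^{-s}).\tag{4}$$

Apply (2) to each nonempty $D_I$. Introduce a variable $Z_{Ijk}$ for each resulting number $\lambda_{Ijk}$, and a variable $Z_1$ for $\lambda_1=q$. The function
$$\mathcal R=Z_1^{-d}\sum_I\Big(\sum_{j,k}(-1)^jZ_{Ijk}\Big)\prod_{i\in I}u_i(Z_1,Y)$$
does not depend on $\mathfrak p$ or $\mathfrak O$. By (4) it satisfies the first assertion of Theorem A.

Finally,
$$u_i(Z^{-1},Y^{-1})=Z^{-1}u_i(Z,Y).$$
Together with (2), this shows that inverting all the arguments of $\mathcal R$ multiplies the term of (4) indexed by $I$ by
$$Q^{2d}\cdot Q^{-(d-|I|)}\cdot Q^{-|I|}=Q^d.$$
So the functional equation holds term by term. ∎

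## 4. Proof of Theorem B

This section is independent of §3 and applies to all primes.

### 4.1 Reduction to denominator sums

Let $\mathbf G$ be one of $F_{n,\delta}$, $G_n$, $H_n$. Let $R$ be $\mathcal O$ or $\mathcal O_{\mathfrak p}$, and put $G=\mathbf G(R)$. The derived group $G'\cong R^d$ is the span of the $z_{ij}$ and is central. For a character $\psi$ of $G'$, put
$$\operatorname{Rad}\psi=\{g\in G:\psi([g,G])=1\}.$$
The next lemma is a classical fact about groups of class two.

**Lemma 2.** *Twist classes of $G$ correspond bijectively to characters $\psi$ of $G'$ of finite order. The class corresponding to $\psi$ has dimension $[G:\operatorname{Rad}\psi]^{1/2}$.*

*Proof.* In an irreducible representation, $G'$ acts by a character $\psi$. Taking determinants shows that $\psi$ has finite order. Twisting does not change $\psi$.

If $\rho$ and $\sigma$ give the same $\psi$, then $G$ acts on $\operatorname{Hom}_{\mathbb C}(\rho,\sigma)$ through the abelian group $G/G'$. A common eigenvector is an isomorphism from a twist of $\rho$ to $\sigma$.

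A character $\psi$ of order $k$ factors through the derived group of the finite group $\mathbf G(R/kR)$. Induce it to that finite group and take an irreducible constituent $\chi$. This realises $\psi$.

By Schur's lemma, $|\chi|=\chi(1)$ on $\operatorname{Rad}\psi$. Outside $\operatorname{Rad}\psi$ we have $\chi=0$, because $\chi(g)=\chi(h^{-1}gh)=\psi([g,h])\chi(g)$. Now $\langle\chi,\chi\rangle=1$ gives $\chi(1)^2=[G:\operatorname{Rad}\psi]$. ∎

By the Chinese remainder theorem, $\mathbf G(\mathcal O/k\mathcal O)=\prod_{\mathfrak p}\mathbf G(\mathcal O_{\mathfrak p}/k\mathcal O_{\mathfrak p})$. So a finite-order character of $\mathcal O^d$ is the same as a family of finite-order characters of the groups $\mathcal O_{\mathfrak p}^d$, almost all trivial. The indices of the radicals multiply. Hence
$$\zeta_{\mathbf G(\mathcal O)}(s)=\prod_{\mathfrak p}\zeta_{\mathbf G(\mathcal O_{\mathfrak p})}(s).$$

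From now on $\mathfrak o=\mathcal O_{\mathfrak p}$, with residue field $\mathbb F_q$. Define
$$P_n(s)=\sum_{A\in\operatorname{Alt}_n(T)}\nu(A)^{-s/2},\qquad
M_{n,k}(s)=\sum_{A\in\operatorname{Mat}_{n\times k}(T)}\nu(A)^{-s},\qquad
S_n(s)=\sum_{A\in\operatorname{Sym}_n(T)}\nu(A)^{-s}.$$
Alternating matrices have zero diagonal, and $P_0=M_{n,0}=S_0=1$.

Apart from zero rows and columns, $B(y)$ is the generic alternating matrix in type $F$. In types $G$ and $H$ it is $\left(\begin{smallmatrix}0&A\\-A^{\mathrm t}&0\end{smallmatrix}\right)$, with $A$ generic or generic symmetric, so its denominator is $\nu(A)^2$. Lemma 2 and (1) give
$$\zeta_{F_{n,\delta}(\mathfrak o)}=P_{2n+\delta},\qquad \zeta_{G_n(\mathfrak o)}=M_{n,n},\qquad \zeta_{H_n(\mathfrak o)}=S_n.\tag{5}$$

### 4.2 Adding a column and a row

Exactly $q^{en}$ vectors of $T^n$ are killed by $\pi^e$. Therefore
$$E_n(s):=\sum_{v\in T^n}\nu(v)^{-s}=1+\sum_{e\ge1}\big(q^{en}-q^{(e-1)n}\big)q^{-es}=\frac{1-q^{-s}}{1-q^{n-s}}.$$

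Let $A$ be a matrix over $T$ with $n$ rows. For $v\in T^n$, let $e(v)$ be the least $e\ge0$ with $\pi^ev\in\operatorname{im}A$.

**Lemma 3.** *We have $\nu(A\,|\,v)=q^{e(v)}\nu(A)$ and $\sum_{v\in T^n}q^{-e(v)s}=\nu(A)E_n(s)$.*

*Proof.* The class of $v$ generates a submodule of size $q^{e(v)}$ in $T^n/\operatorname{im}A$. This gives the first identity. By (N2) the quotient is isomorphic to $T^n$, and each class contains $\nu(A)$ vectors. This gives the second. ∎

**Lemma 4.** *Suppose that $A^{\mathrm t}=\kappa A$ with $\kappa=\pm1$. Let $v\in T^n$, put $e=e(v)$, and choose $x\in\mathfrak o^n$ with $Ax=\pi^ev$. Then for every $a\in T$,*
$$\nu\begin{pmatrix}A&v\\ \kappa v^{\mathrm t}&a\end{pmatrix}=q^{2e}\,\nu(A)\,\nu\big(\pi^{2e}a-x^{\mathrm t}Ax\big).$$

*Proof.* The left side is $\nu(A\,|\,v)\,|U|=q^e\nu(A)\,|U|$, where $U\subset T$ is the image of $\ker(A\,|\,v)$ under the last row.

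That kernel is generated by $\ker A\oplus0$ and $(-x,\pi^e)$. Thus
$$U=v^{\mathrm t}\ker A+\mathfrak o\,b,\qquad b=\pi^ea-\kappa v^{\mathrm t}x.$$
By (N3), $\pi^j$ kills $v^{\mathrm t}\ker A$ exactly when $\pi^jv\in\operatorname{im}A^{\mathrm t}=\operatorname{im}A$, that is, when $j\ge e$. So $v^{\mathrm t}\ker A=\pi^{-e}\mathfrak o/\mathfrak o$, which is the kernel of $\pi^e$ on $T$. It follows that $|U|=q^e\nu(\pi^eb)$.

Finally, $\pi^eb=\pi^{2e}a-\kappa(Ax)^{\mathrm t}x=\pi^{2e}a-x^{\mathrm t}Ax$. ∎

### 4.3 The three recursions

**Type $G$.** Summing over the last column by Lemma 3 gives
$$M_{n,k+1}(s)=E_n(s)\,M_{n,k}(s-1).$$
Hence
$$M_{n,n}(s)=\prod_{i=0}^{n-1}\frac{1-q^{i-s}}{1-q^{n+i-s}}.\tag{6}$$

**Type $F$.** Here $a=0$ and $x^{\mathrm t}Ax=0$, so the bordered matrix has denominator $q^{2e}\nu(A)$. Summing over $v$ by Lemma 3 gives
$$P_{n+1}(s)=E_n(s)\,P_n(s-2).$$
Hence
$$P_r(s)=\prod_{i=0}^{r-1}\frac{1-q^{2i-s}}{1-q^{r-1+i-s}}.$$
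The factors $1-q^{j-s}$ with $j$ even and $r-1\le j\le2r-2$ cancel. This leaves
$$P_{2n+\delta}(s)=\prod_{i=0}^{n-1}\frac{1-q^{2i-s}}{1-q^{2(n+i+\delta)-1-s}}.\tag{7}$$

**Type $H$.** The map $a\mapsto\pi^{2e}a-x^{\mathrm t}Ax$ is $q^{2e}$-to-one from $T$ onto $T$. By Lemma 4, the sum over the corner entry $a$ is therefore $\nu(A)^{-s}q^{-e(2s-2)}E_1(s)$. Summing over $v$ by Lemma 3 gives
$$S_{n+1}(s)=E_1(s)\,E_n(2s-2)\,S_n(s-1).$$
Since $E_1(s)E_n(s-1)=E_{n+1}(s)$, induction and the recursion for $P_n$ yield
$$S_n(s)=E_n(s)\,P_n(2s-2).\tag{8}$$

By (5), formulae (6), (7) and (8) are the Euler factors asserted in Theorem B. For (8), use (7) with $(m,\varepsilon)$ in place of $(n,\delta)$. ∎

## 5. Proof of Theorem C

Put $r_k=2k+\delta$ in type $F$, and $r_k=k$ otherwise. Let $V_k$ be the space of alternating, arbitrary or symmetric $r_k\times r_k$ matrices, according to the type. It has dimension $d_k$. The classical rank counts [La, CH, Ma] state that $V_j(\mathbb F_q)$ contains
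$$q^{d_j-d_k}g_{j,k}(q^{-1})$$
matrices of corank $r_k$.

For $A\in V_n(T)$, put $\eta(A)=\nu(A)^{1/2}$ in type $F$ and $\eta(A)=\nu(A)$ otherwise. A bar denotes the image in $\mathbb F_q^{r_n}$ of a submodule of $\mathfrak o^{r_n}$. Say that $A$ has *level* $k$ if $\dim\overline{\ker A}=r_k$. Equivalently, its Smith form has $r_n-r_k$ entries that are nonzero in $T$. In that case
$$\eta(A)=q^{n-k}\eta(\pi A).$$
Let $W_k$ be the sum of $\eta(A)^{-s}$ over the matrices of level $k$. Then $W_n=1$, and by (5) the zeta function is $W_0+\dots+W_n$.

Fix $A_0$ of level $j$, and put $L=\ker A_0$ and $L'=\ker A_0^{\mathrm t}$. In types $F$ and $H$ we have $L'=L$. Each $A\in V_n(T)$ with $\pi A=A_0$ defines a bilinear form
$$\overline{L'}\times\overline L\to\pi^{-1}\mathfrak o/\mathfrak o\cong\mathbb F_q,\qquad(\bar w,\bar x)\mapsto w^{\mathrm t}Ax.$$
This is well defined: if $x=\pi z$ then $w^{\mathrm t}Ax=w^{\mathrm t}A_0z=0$, and likewise for $w$.

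By (N3), a vector $x\in L$ represents an element of the right radical exactly when $Ax\in\operatorname{im}A_0=A(\pi\mathfrak o^{r_n})$. So the right radical is $\overline{\ker A}$.

The matrices $A$ with $\pi A=A_0$ form a coset of $V_n(\pi^{-1}\mathfrak o/\mathfrak o)\cong V_n(\mathbb F_q)$. Restriction of forms maps this space onto $V_j(\mathbb F_q)$, so each form arises $q^{d_n-d_j}$ times. Hence exactly $q^{d_n-d_k}g_{j,k}(q^{-1})$ of these matrices have level $k$.

Summing over $A_0$ gives
$$W_k=t_k\sum_{j\ge k}g_{j,k}(q^{-1})\,W_j.$$
Since $g_{k,k}=1$, for $k<n$ this says that
$$W_k=\frac{t_k}{1-t_k}\sum_{j>k}g_{j,k}(q^{-1})\,W_j.$$
Iterating expresses $W_k$ as the sum of the terms in Theorem C with $\min I=k$. The term $I=\varnothing$ is $W_n=1$. ∎
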